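\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{A two-velocity method for averaging lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ars\'enio and Lerner proved that the velocity average of a solution of the stationary kinetic transport equation has half a derivative in $L^2$ when the density and the source lie in dual mixed Lebesgue spaces. We give a simpler proof. We write the equation at two velocities, subtract, and divide by the relative velocity. This computation needs no smoothness in the velocity variable. For compactly supported densities, it proves the theorem without symbolic calculus, Friedrichs' lemma or renormalization.

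One truncation then removes the assumption on the spatial support. It covers the known range of exponents together with its boundary, and we show that the resulting range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A kinetic equation describes a gas or a plasma through the density $f(t,x,v)$ of particles with position $x\in\R^n$ and velocity $v\in\R^n$ at time $t$. In the Boltzmann equation and in the Vlasov--Maxwell system, this density solves
\[
(\partial_t+v\cdot\nabla_x)f=g,
\]
with a source $g$ that depends on $f$. The construction of global solutions to these models by DiPerna and Lions \cite{dl1,dl2} rests on a smoothing property of the left-hand side. That property is already visible on the stationary equation
\begin{equation}\label{transport}
v\cdot\nabla_xf(x,v)=g(x,v),
\end{equation}
which is the one considered here. Throughout, $f$ vanishes for $v$ outside a compact set $K\subset\R^n$.

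Equation \eqref{transport} controls the derivative of $f$ in one direction only. Since this direction varies with $v$, the velocity average
\[
\tilde f(x)=\int_{\R^n}f(x,v)\,dv
\]
is nevertheless more regular than $f$. The classical result \cite{a84,glps} is that $\tilde f\in H^{1/2}$ when $f,g\in L^2$. Extensions to other Lebesgue spaces and to mixed norms can be found in \cite{dlm,jv,am}.

Ars\'enio and Lerner \cite{al} showed that the full half derivative persists when $f$ and $g$ belong to dual spaces. For $1<p,q<\infty$, set
\[
X=L^p(\R^n_x;L^q(\R^n_v)),\qquad X'=L^{p'}(\R^n_x;L^{q'}(\R^n_v)).
\]
Their main result is the estimate
\begin{equation}\label{main}
\|\tilde f\|_{\dot H^{1/2}}^2\le C\,\|f\|_X\,\|v\cdot\nabla_xf\|_{X'},
\end{equation}
where $C$ depends only on $p$, $q$ and $K$. They prove it for all compactly supported $f$ and, if $\frac qp>\frac{n-1}n$, with no condition on the support in $x$. This is Theorem~2.2 of \cite{al} for $p=q$, and Theorem~2.3 in general. (We follow the numbering of the arXiv versions of \cite{al} and \cite{jlt}.)

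Their proof has two parts. The first concerns Schwartz functions. It commutes $v\cdot\nabla_x$ with the Fourier multiplier $\sum_j\sign\xi_j\sign\eta_j$, where $(\xi,\eta)$ is dual to $(x,v)$. The symbol of the commutator is a measure carried by the hyperplanes $\{\eta_j=0\}$, and $\tilde f$ is recovered from the traces of $\widehat f$ on them. The second and longer part passes from Schwartz functions to general solutions. It consists of a Friedrichs commutator lemma and three renormalization lemmas \cite[Lemmas A.1--A.4]{al}.

Independently, Jabin, Lin and Tadmor \cite{jlt} developed a commutator method based on the multiplier $\xi\cdot\eta/(|\xi|\sqrt{1+|\eta|^2})$. Their Theorem~1 gives half a derivative for $p=q$, assuming also that $f\in L^2$. For mixed norms with $p,q\ge2$, their Corollary~1 gives any number of derivatives less than $\frac12$. These two works suggest the following question:
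\begin{center}
\medskip
\begin{minipage}{0.9\textwidth}
Can \eqref{main} be proved by a direct computation on a density that is merely integrable in $v$?
\end{minipage}
\medskip
\end{center}

In Section~\ref{section:method}, we show that it can. Let $H_1$ be the Hilbert transform in $x_1$. The operators $H_1\,v\cdot\nabla_x$ are symmetric. If two velocities $v$ and $w$ differ only in their first coordinate, the two corresponding operators differ by $(v_1-w_1)|D_1|$. The usual proof that eigenvectors with distinct eigenvalues are orthogonal therefore expresses the $|D_1|$ inner product of $f(\cdot,v)$ and $f(\cdot,w)$ in terms of the source, divided by $v_1-w_1$. Integrating in $v_1$ and $w_1$ gives \eqref{main} for compactly supported densities (Theorem~\ref{thm:compact}). The only regularization is a convolution in $x$, which commutes with the equation.

The support condition in $x$ is removed in Theorem~\ref{thm:global} whenever
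\begin{equation}\label{range}
\frac qp\ge\frac{n-1}n.
\end{equation}
This takes one explicit truncation, given in the appendix. The two theorems contain Theorems~2.2 and~2.3 of \cite{al}, and add the case of equality in \eqref{range}. In Section~\ref{section:optimal}, which is not needed for the proof, we show that \eqref{range} is necessary and that \eqref{main} fails for $p=\infty$ and for $q=1$. We do not revisit the hypoelliptic and dispersive variants in Sections~3 and~4 of \cite{al}.

Several ingredients come from earlier work. The bilinear expression that we estimate, with one Hilbert transform in $x_1$ and one in $v_1$, is that of \cite{al}. So is the idea of averaging first in a single component of the velocity, and we rely on the same classical bound for the Hilbert transform. What we simplify is the derivation of this expression and its justification for rough densities. Pairing the equation at two velocities was used by Golse and Perthame \cite{gp} in one space dimension, with other weights, by way of Varadhan's interaction identity. A two-velocity form of the commutator also appears in \cite{jlt}. Hilbert transforms in the velocity play a related role in integral geometry \cite{pu}. Finally, the localization to tubes in the appendix comes from \cite[Lemma A.3]{al}, and logarithmic cutoffs are a standard device of potential theory.

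\section{The two-velocity method}\label{section:method}

All functions are real-valued. The complex case follows by separating real and imaginary parts. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^n_x)$, and $|D|$, $|D_j|$ for the Fourier multipliers in $x$ with symbols $|\xi|$, $|\xi_j|$. For $a\in L^p(\R^n)$, we have
\[
\|a\|_{\dot H^{1/2}}=\big\||D|^{1/2}a\big\|_{L^2}
=\sup\big\{\langle a,|D|^{1/2}\psi\rangle:\psi\in\mathcal S(\R^n),\ \|\psi\|_{L^2}\le1\big\}\in[0,\infty].
\]
Each $|D|^{1/2}\psi$ is bounded and $O(|x|^{-n-1/2})$, hence in $L^{p'}$, so this seminorm is lower semicontinuous on $L^p$. Consequently, for functions vanishing for $v\notin K$,
\begin{equation}\label{lsc}
f_k\to f\text{ in }X\quad\Longrightarrow\quad
\|\tilde f\|_{\dot H^{1/2}}\le\liminf_{k\to\infty}\|\tilde f_k\|_{\dot H^{1/2}}.
\end{equation}

The truncated Hilbert transform is
\[
H^\tau\varphi(s)=\frac1\pi\int_{|s-r|>\tau}\frac{\varphi(r)}{s-r}\,dr,\qquad\tau>0.
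\]
We quote one result. For $1<p,q<\infty$, there is a constant $B_{p,q}$ such that
\begin{equation}\label{riesz}
\|H^\tau\varphi\|_{L^p(\R;L^q(\R^m))}\le B_{p,q}\|\varphi\|_{L^p(\R;L^q(\R^m))}
\end{equation}
for all $\tau>0$, $m\ge0$ and $\varphi\in L^p(\R;L^q(\R^m))$. For $p=q$, this is the theorem of M.~Riesz. The general case goes back to Benedek, Calder\'on and Panzone \cite{bcp}; see also \cite[Proposition 4.2.15 and Section 5.1]{hvvw}. By Fatou's lemma, the same bound holds for $H\varphi=\lim_{\tau\to0}H^\tau\varphi$ when this limit exists almost everywhere.

Let $H_1$ denote $H$ acting in the variable $x_1$. On $L^2(\R^n)$, it is the multiplier $-i\sign\xi_1$. It is therefore skew-adjoint, it commutes with derivatives, and $H_1\partial_1=|D_1|$.

\begin{lem}\label{lem:identity}
Let $a,b\in C_c^\infty(\R^n)$, and let $v,w\in\R^n$ differ only in their first coordinate. Then
\[
(v_1-w_1)\langle|D_1|a,b\rangle=\langle H_1(v\cdot\nabla a),b\rangle-\langle H_1(w\cdot\nabla b),a\rangle.
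\]
\end{lem}

\begin{proof}
We have $(v_1-w_1)|D_1|a=H_1(v\cdot\nabla a)-H_1(w\cdot\nabla a)$. Pair this with $b$. The operator $H_1\,w\cdot\nabla$ is symmetric, being the product of two commuting skew-symmetric operators.
\end{proof}

We now apply this identity to the profiles of $f$ at two velocities. Let $|K_j|$ be the $(n-1)$-dimensional measure of the projection $K_j$ of $K$ along the $j$th axis. When $n=1$, we set $|K_1|=1$ and the variable $v'$ below is absent.

\begin{thm}\label{thm:compact}
Let $1<p,q<\infty$ and let $K\subset\R^n$ be compact. Suppose that $f\in X$ has compact support, vanishes for $v\notin K$, and satisfies $g=v\cdot\nabla_xf\in X'$ in the sense of distributions. Then $\tilde f\in\dot H^{1/2}(\R^n)$, and \eqref{main} holds with
\[
C=2\pi B_{q,q}B_{p',q'}\sum_{j=1}^n|K_j|.
\]
\end{thm}

\begin{proof}
Let $u=\phi*_xf$, where $\phi\in C_c^\infty(\R^n)$ is nonnegative with integral $1$. Then $v\cdot\nabla_xu=\phi*_xg$, and $u\to f$ in $X$ as $\phi$ concentrates at the origin. By \eqref{lsc}, it suffices to prove that $\|\tilde u\|_{\dot H^{1/2}}^2\le C\|f\|_X\|g\|_{X'}$.

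Since $f$ is compactly supported, it is integrable. Hence $u(\cdot,v)\in C_c^\infty(\R^n)$ for almost every $v$, and
\begin{equation}\label{integrable}
\int_{\R^n}\|u(\cdot,v)\|_{H^1}\,dv\le\|\phi\|_{H^1}\|f\|_{L^1}<\infty.
\end{equation}
Set $h=H_1(v\cdot\nabla_xu)$, and let $H^\tau$ act in the variable $v_1$. Convolution with $\phi$ does not increase the norms of $X$ and $X'$. Applying \eqref{riesz} in $x_1$ and in $v_1$, respectively, we get
\begin{equation}\label{bounds}
\|h\|_{X'}\le B_{p',q'}\|g\|_{X'},\qquad\|H^\tau u\|_X\le B_{q,q}\|f\|_X.
\end{equation}

\emph{We first average in $v_1$.} Write $v=(s,v')$ and $\rho(x,v')=\int_\R u(x,s,v')\,ds$. Fix $v'$, and abbreviate $u_s=u(\cdot,s,v')$ and $h_s=h(\cdot,s,v')$. By \eqref{integrable} and the boundedness of $K$, the functions $s\mapsto\|u_s\|_{H^1}$ and $s\mapsto\|h_s\|_{L^2}$ are integrable for almost every $v'$. Lemma~\ref{lem:identity} gives
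\[
\langle|D_1|u_s,u_r\rangle=\frac{\langle h_s,u_r\rangle}{s-r}+\frac{\langle h_r,u_s\rangle}{r-s}.
\]
Integrate over $\{|s-r|>\tau\}$. All integrals converge absolutely, and the two terms on the right contribute equally, so
\begin{equation}\label{key}
\iint_{|s-r|>\tau}\langle|D_1|u_s,u_r\rangle\,dr\,ds=2\pi\iint_{\R^n\times\R}h\,H^\tau u\,dx\,ds.
\end{equation}
As $\tau\to0$, the left-hand side tends to $\big\||D_1|^{1/2}\rho(\cdot,v')\big\|_{L^2}^2$, by dominated convergence. The right-hand side is at most $2\pi\iint|h|\,|H^\tau u|\,dx\,ds$. Fatou's lemma in $v'$, H\"older's inequality and \eqref{bounds} now yield
\[
\int_{\R^{n-1}}\big\||D_1|^{1/2}\rho(\cdot,v')\big\|_{L^2}^2\,dv'
\le2\pi B_{q,q}B_{p',q'}\|f\|_X\|g\|_{X'}.
\]

\emph{We then average in $v'$.} Since $\tilde u=\int_{K_1}\rho(\cdot,v')\,dv'$, the Cauchy--Schwarz inequality gives
\[
\big\||D_1|^{1/2}\tilde u\big\|_{L^2}^2\le2\pi B_{q,q}B_{p',q'}|K_1|\,\|f\|_X\|g\|_{X'}.
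\]
The same holds in each coordinate direction. We conclude by adding these $n$ estimates and using $|\xi|\le\sum_j|\xi_j|$.
\end{proof}

\begin{rema}
For smooth densities, letting $\tau\to0$ in \eqref{key} and integrating in $v'$ recovers the identity in \cite[(2.9)]{al}. There, the average in $v_1$ comes from the Dirac mass $\partial_{\eta_1}\sign\eta_1$. Here it comes from the pointwise convergence of $\mathbf 1_{\{|s-r|>\tau\}}$ to $1$, which only requires the integrability \eqref{integrable}. This is why we need no regularization in $v$, and hence no commutator estimate. We also never need to know that $f\in X'$ or $f\in L^2$, so no renormalization is required.
\end{rema}

The constant in Theorem~\ref{thm:compact} does not involve the support in $x$. This leads to the second half of the result.

\begin{thm}\label{thm:global}
Let $1<p,q<\infty$ satisfy $\frac qp\ge\frac{n-1}n$, as is the case when $p=q$. Suppose that $f\in X$ vanishes for $v$ outside a compact set $K$, and that $v\cdot\nabla_xf\in X'$. Then $\tilde f\in\dot H^{1/2}(\R^n)$, and \eqref{main} holds with the constant of Theorem~\ref{thm:compact}.
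\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:compact} to the functions $f_k$ of Lemma~\ref{lem:truncation} below, and use \eqref{lsc}.
\end{proof}

\section{Optimality and endpoints}\label{section:optimal}

Let $d(x,v)$ be the distance from $x$ to $\R v$. It is constant along characteristics, that is, $d(x+tv,v)=d(x,v)$. The tubes $\{d\le k\}$ are responsible for condition \eqref{range}. For $k>0$, we have
\begin{equation}\label{tube}
\big|\{v\in K:d(x,v)\le k\}\big|\le C_k(1+|x|)^{1-n},
\end{equation}
where $C_k$ depends only on $k$ and $K$. This is clear for $|x|\le1$. For $|x|>1$, let $R=\max_K|v|$, and note that $|v|\,d(x,v)=|x|\,d(v,x)$, since both sides equal the area of the parallelogram spanned by $x$ and $v$. The set in \eqref{tube} thus lies in a cylinder with axis $\R x$, length $2R$ and radius $kR/|x|$.

\begin{prop}
Let $K=[0,1]^n$. The estimate \eqref{main} fails, whatever the constant, in each of the following cases:
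\begin{enumerate}
\item $1<p,q<\infty$ and $\frac qp<\frac{n-1}n$, if no condition is put on the support in $x$;
\item $p=\infty$ and $1\le q\le\infty$, even for compactly supported $f$;
\item $q=1$ and $1\le p\le\infty$, even for compactly supported $f$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{In the first case,} take $f=\mathbf 1_K(v)\mathbf 1_{\{d(x,v)\le1\}}$, so that $v\cdot\nabla_xf=0$. By \eqref{tube}, $f\in X$, because $(n-1)p/q>n$. The average $\tilde f$ lies in $L^p$ and equals $1$ on the unit ball. It is therefore not a polynomial, and $\|\tilde f\|_{\dot H^{1/2}}>0$.

\emph{In the second case,} take $f=(\phi*\mathbf 1_K)(x)\mathbf 1_K(v)$, with a mollifier $\phi$ concentrating at the origin. The right-hand side of \eqref{main} stays bounded, since $\mathbf 1_K$ is bounded and of bounded variation. The left-hand side tends to infinity, since $\mathbf 1_K\notin\dot H^{1/2}$.

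\emph{In the third case,} fix a nonzero $a\in C_c^\infty(\R^n)$ and take, for large $N$,
\[
f(x,v)=a(x)\cos(Nx_1)\,\frac{\mathbf 1_K(v)\mathbf 1_{\{v_1\ge1/N\}}}{v_1}.
\]
Then $\|f\|_X\le\|a\|_{L^p}\log N$ and $|v\cdot\nabla_xf|\le N(|a|+\sqrt n\,|\nabla a|)$, so the right-hand side of \eqref{main} is $O(N\log N)$. On the other hand, $\tilde f=(\log N)\,a\cos(Nx_1)$, and the left-hand side is asymptotic to $\frac12\|a\|_{L^2}^2N(\log N)^2$.
\end{proof}

In particular, the inequality of \cite[Theorem 2.2]{al} is false at both endpoints $p=q=1$ and $p=q=\infty$, as anticipated in a remark following that theorem.

\appendix

\section{Truncation along characteristics}

We write $T=v\cdot\nabla_x$ and use the standard chain rule
\begin{equation}\label{chain}
T|F|=(\sign F)\,TF\qquad\text{whenever }F,\,TF\in L^1_{\rm loc}.
\end{equation}
To check it, note that $T\sqrt{F^2+\kappa^2}=F(F^2+\kappa^2)^{-1/2}\,TF$ for $\kappa>0$, by convolution in $x$, and let $\kappa\to0$.

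\begin{lem}\label{lem:truncation}
Under the hypotheses of Theorem~\ref{thm:global}, there are compactly supported functions $f_k$, $k\ge1$, such that
\[
|f_k|\le|f|,\qquad f_k\to f\text{ in }X,\qquad\|Tf_k\|_{X'}\le\|Tf\|_{X'}+\tfrac1k.
\]
\end{lem}

\begin{proof}
For $0<\epsilon\le1$, to be chosen in terms of $k$, define
\[
\Lambda=\mathbf 1_K(v)\big(k-d(x,v)-\epsilon\log(1+|x|)\big)_+,
\qquad f_k=\tfrac12\big(|f+\Lambda|-|f-\Lambda|\big).
\]
Thus $f_k$ is $f$ cut off at the heights $\pm\Lambda$. It has compact support, and $|f_k|\le|f|$. For $v\in K$, we have $\Lambda\to\infty$ pointwise as $k\to\infty$, uniformly in $\epsilon$. Hence $f_k\to f$ in $X$, by dominated convergence. Moreover, \eqref{chain} gives $|Tf_k|\le|Tf|+|T\Lambda|$. It remains to make $\|T\Lambda\|_{X'}$ small.

Since $d$ is constant along characteristics, $|T\Lambda|\le\epsilon|v|/(1+|x|)$. Also, $T\Lambda$ vanishes unless $v\in K$, $d(x,v)\le k$ and $\log(1+|x|)\le k/\epsilon$. By \eqref{tube}, with constants $C_k$ independent of $\epsilon$,
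\[
\|T\Lambda(x,\cdot)\|_{L^{q'}}\le C_k\,\epsilon\,(1+|x|)^{-1-\frac{n-1}{q'}}\le C_k\,\epsilon\,(1+|x|)^{-\frac n{p'}}.
\]
The second inequality holds because $1+\frac{n-1}{q'}\ge\frac n{p'}$, which is exactly \eqref{range}. Therefore
\[
\|T\Lambda\|_{X'}^{p'}\le C_k\,\epsilon^{p'}\int_{\{\log(1+|x|)\le k/\epsilon\}}\frac{dx}{(1+|x|)^n}\le C_k\,\epsilon^{p'-1}.
\]
As $p'>1$, we can choose $\epsilon$ so that $\|T\Lambda\|_{X'}\le1/k$.
\end{proof}

\end{document}
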